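# Stable birational unboundedness of $\mathbb Q$-Fano varieties with one singular point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge 3$, we show that the $\mathbb Q$-Fano varieties of Picard number one whose singular locus is a single cyclic quotient point are unbounded, even up to stable birational equivalence.

## 1. Introduction

Varieties are complex unless another ground field is named.

**Definition 1.1.** A *$\mathbb Q$-Fano variety* is a normal projective variety $X$ which is $\mathbb Q$-factorial and log terminal and has $-K_X$ ample.

Our terminology for singularities is that of [11]. We prove the following.

**Theorem 1.2.** *Let $n\geq 3$. The $n$-dimensional $\mathbb Q$-Fano varieties of Picard number one which have exactly one singular point, this point being a cyclic quotient singularity, are not stably birationally bounded. In particular they are birationally unbounded.*

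Here boundedness has the following meaning.

**Definition 1.3.** A class of varieties is *(stably) birationally bounded* if, for some morphism $\mathcal Y\to B$ of schemes of finite type, each member of the class is (stably) birational to an integral closed fibre. The fibres may have any dimension.

The examples are the complete intersections
$$
X_k=\{\,u^2=x_0z+f(x),\quad v^2=x_1z+g(x)\,\}\subset \mathbb P(1^n,k,k,2k-1). \tag{1}
$$
The coordinates are $x_0,\dots,x_{n-1},u,v,z$, and $f,g$ are very general forms of degree $2k$ in the $x_i$. For $k\geq 2$ the only singular point of $X_k$ has type $\frac1{2k-1}(1,1,2,\dots,2)$. Given $\mathcal Y\to B$, we show that for all large $k$ a very general $X_k$ is not stably birational to any fibre.

Kollár, Miyaoka and Mori [10] proved that the smooth Fano varieties of a given dimension are bounded. The extension to singular varieties was conjectured by Alexeev and by A. and L. Borisov. It was proved by Alexeev [2] for surfaces and by Birkar [4] in general.

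**Theorem 1.4 (Birkar).** *For fixed $n$ and $\epsilon>0$, the $\epsilon$-log canonical Fano varieties of dimension $n$ are bounded.*

Without $\epsilon$, even birational boundedness fails. This is due to Lin [13] in dimension three, and to Okada [17], [18] in higher dimensions. Lin's threefolds come from conic bundles with large discriminant by contracting a bisection onto a curve, along which they are singular. They are distinguished by Sarkisov's rigidity theorem. Okada uses weighted hypersurfaces and reduction to positive characteristic.

One may therefore ask whether birational boundedness returns if we restrict the size of the singular locus rather than the discrepancies, for instance by allowing only isolated quotient singularities, or only a bounded number of them. Theorem 1.2 answers all such questions negatively. We know of no birationally unbounded family with a single quotient singularity in the literature, in any dimension.

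*Remark.* Neither the number of singular points nor the dimension can be lowered: smooth Fano varieties are bounded, and $\mathbb Q$-Fano surfaces are rational. Our result and Theorem 1.4 also show that, for fixed $N$ and $\epsilon$ and for $k\gg0$, a very general $X_k$ is not stably birational to any $\epsilon$-log canonical Fano variety of dimension at most $N$.

The proof uses the stable birational volume of Nicaise and Shinder [16] (see also [12], [14]). This attaches to a one-parameter degeneration a signed sum of stable birational types, and we count the terms of the sum. Like the threefolds of [13], the variety $X_k$ is birational to a conic bundle with large discriminant. By the tropical method of Nicaise and Ottem [15], we degenerate it so that at least $(k-n)/2$ terms survive. On the other hand, weak semistable reduction [1] bounds the number of terms uniformly over all degenerations of the fibres of a fixed family.

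## 2. Some degenerations of conic bundles

Let $K=\bigcup_{N}\mathbb C((t^{1/N}))$ be the field of Puiseux series, and let $R$ be its valuation ring. Both $K$ and $\mathbb C$ are algebraically closed and have the cardinality of the continuum. Hence:

$(*)$ *Let $F\subset\mathbb C$ be a countable subfield. If $a_1,\dots,a_l\in K$ and $a_1',\dots,a_l'\in\mathbb C$ are each algebraically independent over $F$, then some $F$-isomorphism $K\to\mathbb C$ sends every $a_i$ to $a_i'$.*

**Definition 2.1.** For a field $F$, let $\mathbb Z[\mathrm{SB}_F]$ be the free abelian group on the stable birational classes $[Y]$ of integral $F$-varieties. The *length* $\|\xi\|$ of an element $\xi$ is the sum of the absolute values of its coefficients.

**Definition 2.2.** A flat separated $R$-scheme $\mathcal X$ of finite presentation is *strictly toroidal* if Zariski locally it has a smooth morphism to a scheme
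$$
\operatorname{Spec}R[M]/(\chi^m-t^q).
$$
Here $M$ is the monoid of lattice points of a strictly convex rational polyhedral cone, $q\in\mathbb Q_{>0}$, and $m\in M$ is such that $\mathbb C[M]/(\chi^m)$ is reduced. A *stratum* of the special fibre is a connected component of an intersection of its irreducible components.

We need two known results. The first is [14, Corollary 3.3.5], which extends [16].

**Theorem 2.3.** *There is a homomorphism $\operatorname{Vol}\colon\mathbb Z[\mathrm{SB}_K]\to\mathbb Z[\mathrm{SB}_{\mathbb C}]$ such that, for every proper strictly toroidal $R$-scheme $\mathcal X$ with smooth generic fibre,*
$$
\operatorname{Vol}[\mathcal X_K]=\sum_E(-1)^{\operatorname{codim}E}[E].
$$
*The sum is over the strata of the special fibre, and the codimension is taken in that fibre.*

The second computes the volume of a hypersurface in a torus. Let $\Phi=\sum a_m\chi^m$ be a Laurent polynomial over $K$ whose Newton polytope $\Delta$ has full dimension. The lower convex hull of the points $(m,\operatorname{ord}_ta_m)$ defines a subdivision of $\Delta$, the *Newton subdivision*. For a face $\delta$ of it, put $\Phi_\delta=\sum\bar a_m\chi^m$. Here $\bar a_m\in\mathbb C^*$ is the leading coefficient of $a_m$, and the sum is over those $m\in\delta$ for which $(m,\operatorname{ord}_ta_m)$ lies on the lower hull. We write $Z(\cdot)$ for the zero scheme in the torus.

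**Theorem 2.4** ([15, Section 3]; see Theorem 3.14 there and its proof). *If $Z(\Phi_\delta)$ is smooth for every face $\delta$ of the Newton subdivision, then*
$$
\operatorname{Vol}[Z(\Phi)]=\sum_{\delta\not\subset\partial\Delta}(-1)^{\dim\Delta-\dim\delta}\,[Z(\Phi_\delta)].
$$

We apply this to the following conic bundles.

**Definition 2.5.** For a nonzero Laurent polynomial $h(x_1,\dots,x_l)$, let
$$
W(h)=\{\,v^2-x_1u^2=h(x_1,\dots,x_l)\,\}\subset\mathbb G_m^{l+2}.
$$

This variety is geometrically integral. Multiplying $h$ by the square of a monomial does not change it, since we may rescale $u$ and $v$.

Our first lemma supplies the stably irrational pieces. Its proof combines an Artin–Mumford class [3], in the valuative form of [5], with the specialization method of Voisin [19] and of Colliot-Thélène and Pirutka [6].

**Lemma 2.6.** *Let $H=\sum_{0\le i,j\le4}c_{ij}x^iy^j$, where the $c_{ij}\in\mathbb C$ are algebraically independent over $\mathbb Q$. Then the threefold $W(H)=\{v^2-xu^2=H(x,y)\}$ is not stably rational.*

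*Proof.* Let $S=\mathbb P^1\times\mathbb P^1$, write $x=\xi_1/\xi_0$, and let $\Gamma\subset S$ be the union of the two fibres $x=0$ and $x=\infty$. A form $G$ of bidegree $(4,4)$ defines a projective model
$$
\overline W(G)=\{\,V^2-\xi_0\xi_1U^2=GT^2\,\}
$$
of $W(G)$ in a $\mathbb P^2$-bundle over $S$. Over each of the four standard charts of $S$, whose coordinates we again call $x,y$, the equation is $V^2-xU^2=G(x,y)T^2$. There is no singular point with $T=0$. For $T=1$ the singular points are given by
$$
V=xU=G=G_y=0,\qquad U^2=-G_x. \tag{2}
$$
They lie over the singular points of $\{G=0\}$ outside $\Gamma$ and over the multiple zeros of $G|_\Gamma$. In particular $\overline W(G)$ is smooth for general $G$.

Choose general $r_1,r_2\in\mathbb Q[y]$ of degree two, and put
$$
H_1=y^2+xr_1(y)+x^2,\qquad H_2=1+xr_2(y)+x^2y^2,\qquad H_0=H_1H_2 .
$$
Let $C_i\subset S$ be the curve of bidegree $(2,2)$ defined by $H_i$, for $i=1,2$. The form $H_i$ restricts to a square on each component of $\Gamma$. The curve $C_1$ meets $\Gamma$ only at $(0,0)$ and $(\infty,\infty)$, the curve $C_2$ meets it only at $(0,\infty)$ and $(\infty,0)$, and the curves are smooth at these points. By Bertini's theorem $C_1$ and $C_2$ are smooth curves of genus one which meet transversally, away from $\Gamma$. The divisor of $x$ on $C_i$ has the form $2p_i-2q_i$ with $p_i\neq q_i$. As $p_i-q_i$ is not principal, $x$ is not a square in $\mathbb C(C_i)$.

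We claim that $\overline W(H_0)$ has only ordinary double points. Over $C_1\cap C_2$ this is clear from the equation $V^2-xU^2=H_1H_2$. At a double zero of $H_0(0,y)$, write $H_0=H_0(0,y)+xG_1$. Then $G_1$ is a unit, because the curve $\{H_0=0\}$ is smooth there. By (2), $U\ne0$ at the singular points. So $V,x,y$ and $w=U^2+G_1$ are local coordinates, and the equation is $V^2-H_0(0,y)-xw=0$. This proves the claim.

Let $L$ be the function field of $\overline W(H_0)$. It is the function field of the conic over $\mathbb C(S)$ attached to the quaternion class $(x,H_1H_2)$. Thus in $\operatorname{Br}L$ we may put
$$
\alpha=(x,H_1)=(x,H_2).
$$
By Witt's theorem the kernel of $\operatorname{Br}\mathbb C(S)\to\operatorname{Br}L$ is $\{0,(x,H_1H_2)\}$. The class $(x,H_1)$ is ramified along $C_1$ and unramified along $C_2$, whereas $(x,H_1H_2)$ is ramified along both. Hence $\alpha\neq0$.

We check that $\alpha$ is unramified at every divisorial valuation $\nu$ of $L$. Let $s\in S$ be the centre of $\nu$. Up to a square, $H_i$ is a local equation of $C_i$ at $s$. There are three cases.

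- Suppose that $s\in\Gamma$. Choose $i$ with $s\notin C_i$. The local equation of $C_i$ is a unit whose residue at $s$ is a square, so $H_i$ is a square in the completion $L_\nu$.
- Suppose that $s\notin\Gamma$ and $s\notin C_i$ for some $i$. Then both entries of $(x,H_i)$ are units up to squares.
- Suppose that $s\in C_1\cap C_2$. Then $x$ is a unit with residue in $\mathbb C$, so it is a square in $L_\nu$.

In each case the residue of $\alpha$ vanishes. So the blow-up $\widetilde W$ of the nodes of $\overline W(H_0)$ has nonzero Brauer group, and it is not universally $\mathrm{CH}_0$-trivial.

Now consider $\overline W(H_0+tH)$ over $\mathbb C[[t]]$. The coefficients of $H_0+tH$ are algebraically independent over $\mathbb Q$, so the generic fibre is smooth. The resolution $\widetilde W\to\overline W(H_0)$ is universally $\mathrm{CH}_0$-trivial, as its exceptional fibres are smooth complex quadric surfaces. By [6, Théorème 1.14], stable rationality of the geometric generic fibre would force $\widetilde W$ to be universally $\mathrm{CH}_0$-trivial. Therefore $W(H_0+tH)$ is not stably rational over $K$. By $(*)$ some isomorphism $K\to\mathbb C$ carries $H_0+tH$ to $H$, and the lemma follows. $\square$

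Fix $n\ge3$, and let $P_k\subset\mathbb R^{n-1}$ be the polytope
$$
m_j\ge0,\qquad m_1+\dots+m_{n-1}\le 2k+1,\qquad m_2+\dots+m_{n-1}\le 2k .
$$
For a positive integer $a$, let $\psi_a\colon\mathbb R\to\mathbb R$ be equal to $s^2$ for $s\in a\mathbb Z$, and affine between consecutive multiples of $a$. The function
$$
\psi(m)=\psi_4(m_1)+\psi_4(m_2)+\sum_{j=3}^{n-1}\psi_1(m_j)
$$
is convex and takes integer values on $\mathbb Z^{n-1}$.

**Lemma 2.7.** *Let $k>n$. Let $c_m\in\mathbb C$, for $m\in P_k\cap\mathbb Z^{n-1}$, be algebraically independent over $\mathbb Q$, and put*
$$
h_t=\sum_m c_m\,t^{\psi(m)}x^m\in K[x_1,\dots,x_{n-1}].
$$
*Then $\|\operatorname{Vol}[W(h_t)]\|\ge (k-n)/2$.*

*Proof.* By a *box* we mean a product $I=I_1\times\dots\times I_{n-1}$, in which $I_j$ has the form $\{4c\}$ or $[4c,4c+4]$ for $j\le 2$, and $\{c\}$ or $[c,c+1]$ for $j\ge3$, with $c\in\mathbb Z$. The polytope $P_k\cap I$ is defined by integral bounds on sums of consecutive coordinates. The matrix of such a system is totally unimodular, so $P_k\cap I$ is a lattice polytope.

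It follows that the Newton subdivision of $h_t$ is the subdivision of $P_k$ cut out by the boxes, and that all the points $(m,\psi(m))$ lie on the lower hull. For a face $\tau$ of this subdivision write $h_\tau=\sum_{m\in\tau}c_mx^m$. If $\tau\not\subset\partial P_k$, then $\tau=P_k\cap I$ for a box $I$ with $\dim I=\dim\tau$.

We apply Theorem 2.4 to $\Phi=v^2-x_1u^2-h_t$. Let $A_1$ and $A_2$ be the exponents of $v^2$ and $x_1u^2$. The Newton polytope $\Delta$ is the join of the segment $[A_1,A_2]$ with $P_k$, and it has dimension $n+1$. The faces of its Newton subdivision are the joins $\delta$ of a subset of $\{A_1,A_2\}$ with a face $\tau$ as above or with the empty set.

If $\delta$ contains $A_1$ or $A_2$, then $\partial\Phi_\delta/\partial v$ or $\partial\Phi_\delta/\partial u$ is invertible on the torus. Otherwise $\Phi_\delta=-h_\tau$ has generic coefficients. So every $Z(\Phi_\delta)$ is smooth. Moreover $\delta\not\subset\partial\Delta$ exactly when $\delta$ is the join of $[A_1,A_2]$ with a face $\tau\not\subset\partial P_k$. Thus
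$$
\operatorname{Vol}[W(h_t)]=\sum_{\tau\not\subset\partial P_k}(-1)^{n-1-\dim\tau}\,[W(h_\tau)]. \tag{3}
$$

We claim that every irrational term in (3) has $\dim\tau=2$. Write $\tau=P_k\cap I$ as above.

Suppose first that some $I_j$ with $j\ge3$ is an interval or an odd integer. After dividing by an even power of $x_j$, we have $h_\tau=p+qx_j^{\pm1}$, where $p$ and $q$ do not involve $x_j$ and $q\ne0$. We can solve the equation of $W(h_\tau)$ for $x_j$, so $W(h_\tau)$ is rational.

We may therefore assume that each $I_j$ with $j\geq3$ is an even integer. Then $\dim\tau\le2$, and up to the square of a monomial $h_\tau$ involves only $x_1$ and $x_2$. Suppose that $\dim\tau\le1$. In suitable monomial coordinates $y_1,y_2$ on the $(x_1,x_2)$-torus the equation becomes
$$
v^2-y_1^ay_2^bu^2=y_2^c\,p(y_1).
$$
After rescaling $u$ and $v$ we may assume that $b,c\in\{0,1\}$. If $(b,c)\ne(0,0)$, we can solve for $y_2$. If $b=c=0$, the equation defines a conic over $\mathbb C(y_1)$, which has a point by Tsen's theorem. In both cases $W(h_\tau)$ is rational. This proves the claim.

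Hence all stably irrational terms of (3) have the sign $(-1)^{n-3}$, and none of them cancels. It remains to count some of them. For $0\le i\le (k-n-1)/2$, the square
$$
\tau_i=[4i,4i+4]\times[0,4]\times\{2\}^{n-3}
$$
lies in $P_k$ and meets its interior. The polynomial $h_{\tau_i}$ is the square of a monomial times a polynomial $H(x_1,x_2)$ as in Lemma 2.6. So $W(h_{\tau_i})$ is not stably rational. There are at least $(k-n)/2$ such squares. $\square$

Finally we show that these conic bundles have Fano models with one singular point.

**Lemma 2.8.** *Let $n\ge3$ and $k\ge2$, and let $f,g$ be general forms of degree $2k$. Let $X_k$ be given by (1).*

1. *$X_k$ is a normal variety of dimension $n$ with exactly one singular point, which has type $\frac1{2k-1}(1,1,2,\dots,2)$.*
2. *$\operatorname{Cl}X_k=\mathbb Z\cdot\mathcal O(1)$ and $-K_{X_k}=\mathcal O(n-1)$. In particular $X_k$ is a $\mathbb Q$-Fano variety of Picard number one.*
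3. *$X_k$ is birational to $W(h)$, where $h=(g-x_1f)|_{x_0=1}$. The map $(f,g)\mapsto h$ is a linear surjection, defined over $\mathbb Q$, onto the space of polynomials with exponents in $P_k$.*

*Proof.* Let $C\subset\mathbb A^{n+3}$ be the affine cone over $X_k$. At a point with $x\ne0$, the equations (1) impose two independent affine conditions on $(f,g)$. By generic smoothness, $C$ is smooth of dimension $n+1$ on $\{x\neq0\}$. The locus $C\cap\{x=0\}$ is the $z$-axis. Along it, the Jacobian matrix of the two equations with respect to $x_0,x_1$ is $-z$ times the identity.

Thus $C$ is a complete intersection which is smooth outside the vertex. It is therefore normal, and it is integral because it is connected.

The group $\mathbb G_m$ acts freely on $C^\circ=C\cap\{x\ne0\}$. So $X_k$ is smooth outside the point $p$ given by the $z$-axis. On the slice $z=1$, the functions $u,v,x_2,\dots,x_{n-1}$ are local coordinates at the point over $p$. The stabilizer $\mu_{2k-1}$ acts on them with weights $(k,k,1,\dots,1)$. Squaring the generator turns these into $(1,1,2,\dots,2)$. This action is free outside the origin, so $p$ is singular. This proves (1).

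Since $\dim C\ge4$, the local ring of $C$ at the vertex is a complete intersection which is regular in codimension three. It is factorial by Grothendieck's theorem [8, Exposé XI, Corollaire 3.14]. As $C$ is a cone, $\operatorname{Cl}C=0$. Hence $C^\circ$ has trivial Picard group and only constant units. Since $C^\circ\to X_k\setminus\{p\}$ is a $\mathbb G_m$-torsor, we get $\operatorname{Cl}X_k=\mathbb Z\cdot\mathcal O(1)$. By adjunction on $X_k\setminus\{p\}$, the canonical class has degree
$$
4k-(n+k+k+2k-1)=1-n .
$$
Quotient singularities are $\mathbb Q$-factorial and log terminal, so (2) follows.

On the chart $x_0=1$, the first equation gives $z=u^2-f$, and the second becomes $v^2-x_1u^2=g-x_1f$. The right side ranges over the span of the monomials of degree at most $2k$ and their multiples by $x_1$. The exponents of these monomials are exactly the lattice points of $P_k$. This proves (3). $\square$

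*Remark.* The weighted blow-up of $p$ with weights $\frac1{2k-1}(1,1,2,\dots,2)$ has log discrepancy $\frac{2n-2}{2k-1}$. This tends to zero, in accordance with Theorem 1.4. All the $X_k$ are unirational, since the substitution $x_1=y^2$ makes $W(h)$ rational.

## 3. Proof of Theorem 1.2

Fix a morphism $\mathcal Y\to B$ of schemes of finite type. It is defined over a countable subfield $F\subset\mathbb C$. Let $k>n$, and choose $f,g$ as in Lemma 2.8, with coefficients algebraically independent over $F$. Suppose that $X_k$ is stably birational to an integral closed fibre of $\mathcal Y\to B$. We will bound $k$ in terms of $\mathcal Y\to B$ and $n$.

By Lemma 2.8(3), $X_k$ is birational to $W(h)$, where $h=\sum_{m\in P_k}c_mx^m$ has coefficients algebraically independent over $F$. Form $h_t$ from these coefficients as in Lemma 2.7. The elements $c_mt^{\psi(m)}\in K$ are also algebraically independent over $F$. By $(*)$, some $F$-isomorphism $\mathbb C\to K$ carries $h$ to $h_t$.

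Transporting our assumption along this isomorphism, we find a point $b\in B(K)$ such that $\mathcal Y_b$ is integral and stably birational to $W(h_t)$ over $K$. Lemma 2.7 gives
$$
\|\operatorname{Vol}[\mathcal Y_b]\|\ge \frac{k-n}{2}. \tag{4}
$$

To bound the left side we use the weak semistable reduction theorem of Abramovich and Karu [1, Theorem 0.3]. As in [1], toroidal embeddings have no self-intersections.

**Theorem 3.1.** *Let $\overline{\mathcal Y}\to\overline B$ be a surjective morphism of projective varieties with geometrically integral generic fibre. There are an alteration $B'\to\overline B$, a modification $\mathcal Y'$ of the main component of $\overline{\mathcal Y}\times_{\overline B}B'$, and a divisor $D\subset B'$, such that the induced morphism $\pi\colon\mathcal Y'\to B'$ has the following properties.*

1. *$B'$ is smooth and projective, $\mathcal Y'$ is projective, and $D$ has simple normal crossings.*
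2. *The complement of $\pi^{-1}(D)$ in $\mathcal Y'$ is a toroidal embedding, and $\pi$ is toroidal with respect to $\pi^{-1}(D)$ and $D$.*
3. *$\pi$ is flat with reduced fibres.*

By [1, Sections 4 and 5], condition (3) implies that each cone of $\mathcal Y'$ maps onto a cone of $B'$, and that the corresponding map of lattices is surjective.

**Lemma 3.2.** *There is a constant $N$, depending only on $\mathcal Y\to B$, such that $\|\operatorname{Vol}[\mathcal Y_b]\|\le N$ for every $b\in B(K)$ with $\mathcal Y_b$ integral.*

*Proof.* By Noetherian induction we may assume that $B$ is integral, and we may replace it by any dense open subset. If the geometric generic fibre is not integral, then after shrinking $B$ no geometric fibre is integral, and there is nothing to prove.

Otherwise, apply Theorem 3.1 to a projective birational model of $\mathcal Y\to B$. After shrinking $B$, each $b\in B(K)$ lifts to a point $b'\in(B'\setminus D)(K)$ such that $\mathcal Y'_{b'}$ is birational to $\mathcal Y_b$. Since $B'$ is proper, $b'$ extends to a morphism $\operatorname{Spec}R\to B'$. Let $c\in B'(\mathbb C)$ be the image of the closed point, and put
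$$
\mathcal X=\mathcal Y'\times_{B'}\operatorname{Spec}R .
$$
This scheme is flat, proper and of finite presentation over $R$. Its generic fibre $\mathcal Y'_{b'}$ is smooth, and its special fibre is $\pi^{-1}(c)$.

We claim that $\mathcal X$ is strictly toroidal. By properness it is enough to check this near each closed point $y\in\pi^{-1}(c)$. If $c\notin D$, then $\mathcal X$ is smooth over $R$ and the claim is clear. So let $s_1,\dots,s_e$, with $e\geq1$, be local equations of the components of $D$ through $c$.

Let $Q$ be the monoid of germs at $y$ of effective Cartier divisors supported on $\pi^{-1}(D)$, and let $p_i\in Q$ be the divisor of $\pi^*s_i$. By the surjectivity of the map of lattices, $p_1,\dots,p_e$ are part of a basis of $Q^{\mathrm{gp}}$. So we can choose local equations for the elements of $Q$, multiplicatively, in such a way that $p_i$ has equation $\pi^*s_i$. On a Zariski neighbourhood $\mathcal U$ of $y$ these define a morphism
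$$
\mathcal U\longrightarrow B'\times_{\mathbb A^e}\operatorname{Spec}\mathbb C[Q], \tag{5}
$$
where $B'$ has been replaced by a neighbourhood of $c$.

The morphism (5) is smooth at $y$. Indeed, it is strict for the toroidal log structures, and $\pi$ is log smooth. The induced map on log differentials relative to $B'$ is split injective at $y$, a left inverse being the residue map to $\mathbb C\otimes (Q^{\mathrm{gp}}/\mathbb Z^e)$. Smoothness follows from [9, Propositions 3.8 and 3.12]. Using the torus action, we deduce from Theorem 3.1(3) that $\operatorname{Spec}\mathbb C[Q]\to\mathbb A^e$ is flat with reduced fibre over the origin.

In $R$ we have $s_i=\varepsilon_it^{a_iq}$, for units $\varepsilon_i$, positive integers $a_i$ and some $q\in\mathbb Q_{>0}$. Rescaling the monomials by a homomorphism $Q^{\mathrm{gp}}\to R^*$ removes the units. So near $y$ the scheme $\mathcal X$ is smooth over
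$$
\operatorname{Spec}R[Q]/(\chi^{p_i}-t^{a_iq})_{i}=\operatorname{Spec}R[M]/(\chi^m-t^q),
$$
where $M$ is the monoid generated by $Q$ and an element $m$, subject to the relations $p_i=a_im$.

The ring $\mathbb C[M]$ is a base change of $\mathbb C[Q]$. Hence it is flat over $\mathbb C[\chi^m]$, and $\mathbb C[M]/(\chi^m)$ is reduced. Inverting $m$ inverts all of $Q$, and so gives the group algebra of the free abelian group $(Q^{\mathrm{gp}}/\mathbb Z^e)\oplus\mathbb Z$. Thus $\mathbb C[M]$ is a domain which is normal away from the reduced principal divisor $\chi^m=0$, and it is therefore normal. Finally, $M$ has no nonzero invertible element, since this holds for $Q$ and all $a_i$ are positive. So $M$ is the monoid of lattice points of a strictly convex cone, and the claim is proved.

By Theorem 2.3, $\|\operatorname{Vol}[\mathcal Y_b]\|$ is at most the number of strata of $\pi^{-1}(c)$. This number is bounded independently of $c\in B'(\mathbb C)$. Indeed, let $T\subset B'$ be an integral closed subscheme. After shrinking $T$ and passing to a finite cover, the irreducible components of the fibres over $T$ are the fibres of finitely many closed subschemes. After shrinking again, the fibres of each intersection of these subschemes have a constant number of connected components [7, §9.7]. Noetherian induction on $B'$ completes the proof. $\square$

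Comparing (4) with Lemma 3.2, we obtain $k\le 2N+n$. So for $k>2N+n$, a very general $X_k$ is not stably birational to any integral fibre of $\mathcal Y\to B$. By Lemma 2.8, such an $X_k$ is an $n$-dimensional $\mathbb Q$-Fano variety of Picard number one whose singular locus is a single cyclic quotient point. As $\mathcal Y\to B$ was arbitrary, Theorem 1.2 follows. $\square$
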